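# A short proof of the Maulik–Thomas logarithm formula for K3 × ℂ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maulik and Thomas proved that the generating series of reduced stable pair invariants of $\mathrm{K3}\times\mathbb C$ is minus the logarithm of the series of Behrend-weighted Euler characteristics. Their proof passes to $\mathrm{K3}\times E$ and degenerates the elliptic curve $E$. We give a direct proof. We express the reduced virtual class as a Chern class of the Behrend function and push it forward to $\operatorname{Sym}^d\mathbb C$. There the Behrend function becomes an exponential, and the Chern class kills every term except the linear one.

## 1. Introduction

Let $S$ be a smooth complex projective K3 surface and let $X=S\times\mathbb C$. The torus $T=\mathbb C^*$ acts with weight 1 on the second factor. Write $\mathfrak t$ for the weight 1 representation and $t=c_1(\mathfrak t)$.

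A *stable pair* $(F,s)$ on $X$ is a compactly supported pure one-dimensional sheaf $F$ with a section $s$ whose cokernel has finite support. For a charge $\alpha=(\beta,n)$ with $0\neq\beta\in H_2(S,\mathbb Z)$, let $P_\alpha$ be the moduli space of stable pairs with $[F]=\beta$ and $\chi(F)=n$. Let $\nu$ be its Behrend function. Put $Q^\alpha=q^nv^\beta$ and

$$
a_\alpha=\chi(P_\alpha,\nu),\qquad I_\alpha=\int_{[P_\alpha^T]^{\rm red}}\frac1{e(N^{\rm vir})}.
$$

Thus $a_\alpha$ is the weighted Euler characteristic, and $\operatorname{Res}_{t=0}I_\alpha$ is the reduced residue invariant. Define $b_\alpha\in\mathbb Q$ by

$$
\sum_\alpha b_\alpha Q^\alpha=\log\Big(1+\sum_\alpha a_\alpha Q^\alpha\Big).
$$

**Theorem** (Maulik–Thomas [MT, Theorem 1.1]). *For every $S$ and $\alpha$ we have $I_\alpha=-b_\alpha/t$. That is,*

$$
\sum_\alpha \big(\operatorname{Res}_{t=0}I_\alpha\big)\,Q^\alpha=-\log\Big(1+\sum_\alpha \chi(P_\alpha,\nu)\,Q^\alpha\Big).
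$$

### Previous work

The proof in [MT] compares both sides with invariants of $S\times E$. It uses:

- Oberdieck's symmetric obstruction theory on the quotient of the moduli space by $E$, and his comparison of it with the reduced class [Ob];
- Behrend's theorem [Be] on that quotient;
- the Li–Wu degeneration formula [LW] for reduced classes, twice;
- virtual localisation for relative stable pairs, and two vanishing arguments using a second cosection;
- an Euler characteristic calculation on configuration spaces of $E$.

As noted in [MT], the last step can be shortened using Oberdieck–Shen [OS]. Jiang–Tseng [JT] adapt the method to K3 gerbes.

Some consequences of the theorem have since been refined. Thomas [Th] computes the refined Vafa–Witten invariants of $S$ by K-theoretic wall-crossing, without $S\times E$, but does not compare them with Behrend-weighted invariants. Davison–Hennecart–Kinjo–Schiffmann–Vasserot [DHKSV] prove Toda's $\chi$-independence conjecture for BPS sheaves on $X$. I know of no proof of the theorem itself other than that of [MT].

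### What is new

The new contribution is the proof. It needs no elliptic curve, degeneration, relative theory, quotient obstruction theory or second cosection. Beyond the foundations that define the invariants, it uses two general results: Behrend's theorem that the obstruction cone is Lagrangian, and MacPherson's theorem on Chern classes. These are the two ingredients of Behrend's formula $\int_{[M]^{\rm vir}}1=\chi(M,\nu)$, on which [MT] already relies.

We attach to each $T$-invariant constructible function $\varphi$ a one-dimensional equivariant class $\gamma(\varphi)$. There are then three steps.

1. The map $\gamma$ commutes with proper pushforward, and $\gamma(1_{\mathbb C^k})=0$ for $k\ge2$ (§3).
2. The reduced class is $[P_\alpha]^{\rm red}=-\gamma(\nu)$ (§4).
3. The pushforward of $\nu$ to $\operatorname{Sym}^d\mathbb C$ is a linear combination of pushforwards of the functions $1_{\mathbb C^k}$. The term with $k=1$ has coefficient $b_\alpha$ (§5).

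The argument also covers Joyce–Song pairs (§7).

Several ideas are borrowed. The functoriality in step 1 comes from Ohmoto's equivariant MacPherson transformation [Oh], and we include its short proof. For the twist by a character, see [AMSS]. Step 2 adapts Behrend's treatment of the ordinary virtual class; a variant for obstruction theories twisted by a line bundle appears in [Sh, Proposition 7.2]. Splitting a pair over the points of the base curve is also the starting point of [MT, §3]. Taking the logarithm on the symmetric product is modelled on Okounkov's proof of Nekrasov's formula [Ok].

## 2. Conventions and quoted results

Schemes are quasi-projective over $\mathbb C$, and $T$-actions are linearised. Chow groups and constructible functions have rational coefficients. We write $A^T_*$ for equivariant Chow groups [EG]. Chern classes of equivariant bundles are taken equivariantly. Constructible functions are pushed forward by $(f_*\varphi)(y)=\chi(f^{-1}(y),\varphi)$.

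Fix an ample class $H$ on $S$ and put $d(\alpha)=H\cdot\beta$. We only consider charges with $P_\alpha\ne\emptyset$. These are closed under addition (translate and take direct sums), and they satisfy $d(\alpha)>0$. There are finitely many effective $\beta$ of each degree, and $n$ is bounded below for each $\beta$. So each charge has only finitely many decompositions as a sum of charges, and the logarithm above is well defined.

### 2.1. MacPherson's theorem

Let $V$ be an $r$-dimensional closed subvariety of a scheme $Y$, and embed $Y$ in a smooth variety $A$. The Nash blow-up $\mu\colon\widetilde V\to V$ is the closure of $\{T_xV:x\in V_{\rm sm}\}$ in the Grassmann bundle of $r$-planes in $T_A$. It carries the tautological bundle $\Theta_V\subset\mu^*T_A$. Neither $\widetilde V$ nor $\Theta_V$ depends on $A$.

The local Euler obstructions $\mathrm{Eu}_V$ form a basis of the constructible functions on $Y$. Their formation is local and commutes with taking the product with a smooth variety. If $V$ is smooth then $\mathrm{Eu}_V=1_V$.

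**(M)** [Mac; Ke; Fu, Example 19.1.7] *The linear map $c_*$ from constructible functions on $Y$ to $A_*(Y)$ defined by*

$$
c_*(\mathrm{Eu}_V)=\mu_*\big(c(\Theta_V)\cap[\widetilde V]\big)
$$

*commutes with proper pushforward.*

### 2.2. Behrend's results

**(B1)** [Be, Proposition 1.5] *The Behrend function is preserved by étale pullback and is multiplicative on products.*

Let $P$ have a perfect obstruction theory, dual to a complex of vector bundles $E_0\to E_1$ with cokernel $\mathrm{Ob}$.

**(B2)** [Be, §2.1] *Each surjection $W\to\mathrm{Ob}$ from a vector bundle determines a cone $C_W\subset W$. For $W=E_1$ this is the Behrend–Fantechi cone. If $G\to W$ is a surjection of vector bundles, then $C_G$ is the preimage of $C_W$.*

**(B3)** [Be, §4] *Suppose the obstruction theory is symmetric, so that $\mathrm{Ob}=\Omega_P$. Let $P\subset A$ be a closed embedding in a smooth variety, and take $W=\Omega_A|_P$. Write $\nu=\sum_V(-1)^{\dim V}m_V\,\mathrm{Eu}_V$. Then there is an equality of cycles*

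$$
[C_W]=\sum_V m_V[N_V],
$$

*where $N_V\subset\Omega_A$ is the closure of the conormal bundle of $V_{\rm sm}$.*

### 2.3. The definition of the reduced class

We recall the standard set-up from [PT] and [MPT, §3]. The space $P=P_\alpha$ is open in the projective fine moduli space of stable pairs on $S\times\mathbb P^1$. It has an equivariant closed embedding in a smooth $T$-variety $A$.

The obstruction theory of $P$ is equivariant and symmetric. Since $K_X\cong\mathcal O_X\otimes\mathfrak t^{-1}$, Serre duality gives

$$
\mathrm{Ob}\cong\Omega_P\otimes\mathfrak t .
$$

The holomorphic 2-form on $S$ gives an equivariant surjection $\mathrm{Ob}\to\mathcal O_P$. For an equivariant surjection $W\to\mathrm{Ob}$ from a vector bundle, write

$$
W'=\ker(W\to\mathrm{Ob}\to\mathcal O_P).
$$

Choose $E_0\to E_1$ equivariantly. The cone $C_{E_1}$ is supported in $E_1'$ [KL], and the reduced class is

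$$
[P]^{\rm red}=0^!_{E_1'}[C_{E_1}]\ \in A_1^T(P).
$$

This is also the virtual class of the reduced perfect obstruction theory of [KT]. Indeed, by Siebert's formula [Si], both classes are the one-dimensional part of $c(E_1-E_0)\cap c_F(P)$, where $c_F$ is Fulton's canonical class.

The invariant $I_\alpha$ is defined through the virtual localisation formula [GP]. With $j\colon P^T\hookrightarrow P$, this reads

$$
[P]^{\rm red}=j_*\frac{[P^T]^{\rm red}}{e(N^{\rm vir})}\quad\text{in }A^T_*(P)[t^{-1}]. \tag{1}
$$

## 3. The class $\gamma$

Let $\varphi$ be an invariant constructible function on a $T$-scheme $Y$. The connected group $T$ permutes the finitely many $V$ for which $\mathrm{Eu}_V$ occurs in $\varphi$, so each of them is invariant. We can therefore define $\gamma(\varphi)\in A_1^T(Y)$ by linearity from

$$
\gamma(\mathrm{Eu}_V)=\mu_*\big(c_{r-1}(\Theta_V\otimes\mathfrak t^{-1})\cap[\widetilde V]\big),\qquad r=\dim V .
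$$

Let $T$ act on $\mathbb C^k$ with weight 1. Then $T_{\mathbb C^k}\otimes\mathfrak t^{-1}$ is equivariantly trivial, so

$$
\gamma(1_{\mathbb C})=[\mathbb C],\qquad \gamma(1_{\mathbb C^k})=0\quad\text{for }k\ge2. \tag{2}
$$

**Lemma 1.** *If $f$ is proper and equivariant, then $f_*\gamma(\varphi)=\gamma(f_*\varphi)$.*

*Proof.* Define linear maps $c_i^T$ with values in $A_i^T(Y)$ by $c_i^T(\mathrm{Eu}_V)=\mu_*(c_{r-i}(\Theta_V)\cap[\widetilde V])$. For a bundle $\Theta$ of rank $r$,

$$
c_{r-1}(\Theta\otimes\mathfrak t^{-1})=\sum_{i\ge1}i(-t)^{i-1}c_{r-i}(\Theta).
$$

The coefficients do not depend on $r$, so $\gamma=\sum_{i\ge1}i(-t)^{i-1}c_i^T$. It suffices to show that each $c_i^T$ commutes with $f_*$.

Take $N\gg0$ and put $Y_N=\big(Y\times(\mathbb C^{N+1}\setminus0)\big)/T$. This is a Zariski locally trivial $Y$-bundle over $\mathbb P^N$, and by definition $A_i^T(Y)=A_{i+N}(Y_N)$ for $i\ge0$. Invariant functions, subvarieties, bundles and maps induce corresponding objects on $Y_N$, which we mark with a subscript $N$.

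By local triviality, $(\mathrm{Eu}_V)_N=\mathrm{Eu}_{V_N}$, the Nash blow-up of $V_N$ is $(\widetilde V)_N$, and $\Theta_{V_N}$ is an extension of the pullback of $T_{\mathbb P^N}$ by $(\Theta_V)_N$. Hence

$$
\sum_i c_i^T(\varphi)=c(T_{\mathbb P^N})^{-1}\cap c_*(\varphi_N).
$$

The map $f_N$ is proper and $(f_*\varphi)_N=f_{N*}\varphi_N$. The claim now follows from (M) and the projection formula. ∎

## 4. The reduced class in terms of the Behrend function

**Lemma 2.** $[P]^{\rm red}=-\gamma(\nu)$ *in* $A_1^T(P)$.

*Proof.* Let $W=\Omega_A|_P\otimes\mathfrak t$, with its equivariant surjection onto $\mathrm{Ob}=\Omega_P\otimes\mathfrak t$.

We first replace $E_1$ by $W$. Choose an equivariant vector bundle $G$ surjecting onto the coherent sheaf $E_1\times_{\mathrm{Ob}}W$. Then $G$ surjects onto both $E_1$ and $W$. The subbundle $G'$ is the preimage of both $E_1'$ and $W'$. By (B2), $C_G$ is the preimage of both $C_{E_1}$ and $C_W$. So $C_W$ is supported in $W'$, and

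$$
[P]^{\rm red}=0^!_{G'}[C_G]=0^!_{W'}[C_W]=\sum_V m_V\,0^!_{W'}[N_V]. \tag{3}
$$

The last step is (B3). It holds equivariantly because (B3) is an equality of cycles, and these cycles are invariant since $\nu$ is.

Fix $V$ with $m_V\neq0$, and let $r=\dim V$. On $\widetilde V$ consider the subbundle

$$
K=\ker\big(\mu^*W\to\Theta_V^\vee\otimes\mathfrak t\big).
$$

Over $V_{\rm sm}$ it is the conormal bundle. So the proper map $\mu^*W\to W$ sends the total space of $K$ birationally onto $N_V$. Since $N_V\subset W'$ and this total space is reduced, we have $K\subset\mu^*W'$. This gives an exact sequence of equivariant bundles

$$
0\to\mu^*W'/K\to\Theta_V^\vee\otimes\mathfrak t\to\mathcal O_{\widetilde V}\to0 .
$$

Thus $\mu^*W'/K$ has rank $r-1$, and its top Chern class is $c_{r-1}(\Theta_V^\vee\otimes\mathfrak t)$.

Gysin maps commute with proper pushforward. Also, intersecting a subbundle with the zero section gives the top Chern class of the quotient. Therefore

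$$
0^!_{W'}[N_V]=\mu_*\,0^!_{\mu^*W'}[K]=\mu_*\big(c_{r-1}(\Theta_V^\vee\otimes\mathfrak t)\cap[\widetilde V]\big)=(-1)^{r-1}\gamma(\mathrm{Eu}_V).
$$

Substitute this in (3) and use $\nu=\sum_V(-1)^{\dim V}m_V\,\mathrm{Eu}_V$. ∎

## 5. Pushing forward to the symmetric product

The support of a stable pair lies over finitely many distinct points $z_1,\dots,z_\ell\in\mathbb C$. So the pair is uniquely a direct sum

$$
(F,s)=\bigoplus_{j=1}^\ell(F_j,s_j), \tag{4}
$$

where $(F_j,s_j)$ is a stable pair, of charge $\alpha_j=(\beta_j,n_j)$ say, supported set-theoretically on $S\times\{z_j\}$. Conversely, a direct sum of stable pairs with disjoint supports is stable.

Put $d=d(\alpha)$, and identify $\operatorname{Sym}^d\mathbb C$ with the space of monic polynomials of degree $d$.

**Lemma 3.** *There is a proper equivariant morphism $h\colon P_\alpha\to\operatorname{Sym}^d\mathbb C$ sending the pair (4) to $\sum_j d(\alpha_j)[z_j]$.*

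*Proof.* For $m\gg0$ the spaces $H^0(F(mH))$ form an equivariant vector bundle on $P_\alpha$. The coordinate on $\mathbb C$ acts on this bundle by multiplication. Let $f_m\in\mathcal O(P_\alpha)[x]$ be the characteristic polynomial of this endomorphism. At a geometric point (4),

$$
f_m=\prod_j(x-z_j)^{\,n_j+m\,d(\alpha_j)} .
$$

Divide $f_{m+1}$ by the monic polynomial $f_m$ and discard the remainder. The quotient is monic of degree $d$, and at (4) it equals $\prod_j(x-z_j)^{d(\alpha_j)}$. It defines the equivariant morphism $h$.

For properness, let $R$ be a discrete valuation ring. Take a pair over its fraction field whose image under $h$ is a polynomial $g\in R[x]$. The pair extends uniquely to a flat family of stable pairs on $S\times\mathbb P^1_R$. By flatness, the support of the family is the closure of its generic support. It therefore lies over the closure of $\{g=0\}$ in $\mathbb P^1_R$. This closure misses $\infty$ because $g$ is monic, so the family lies in $P_\alpha$. ∎

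For each ordered decomposition $\alpha=\alpha_1+\dots+\alpha_k$ there is a finite equivariant map

$$
\sigma_{\alpha_1,\dots,\alpha_k}\colon\mathbb C^k\to\operatorname{Sym}^d\mathbb C,\qquad (w_1,\dots,w_k)\mapsto\sum_i d(\alpha_i)[w_i].
$$

**Lemma 4.** *As constructible functions on $\operatorname{Sym}^d\mathbb C$,*

$$
h_*\nu=\sum_{k\ge1}\frac1{k!}\sum_{\alpha_1+\dots+\alpha_k=\alpha}b_{\alpha_1}\cdots b_{\alpha_k}\,(\sigma_{\alpha_1,\dots,\alpha_k})_*1_{\mathbb C^k}.
$$

*Proof.* Let $P_\alpha^z=h^{-1}(d[z])$ be the locus of pairs supported over the single point $z$. The torus preserves $\nu$ and has no fixed point outside $P^0_\alpha$, so $\chi(P_\alpha\setminus P_\alpha^0,\nu)=0$. Translation by $z$ is an automorphism of $P_\alpha$ taking $P_\alpha^0$ to $P_\alpha^z$. Hence

$$
\chi(P_\alpha^z,\nu)=a_\alpha\quad\text{for all }z\in\mathbb C, \tag{5}
$$

where $\nu$ is restricted from $P_\alpha$.

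Direct sum defines a morphism to $P_\alpha$ from the open subset of $\prod_jP_{\alpha_j}$ on which the supports are disjoint. This morphism is étale, because a deformation of such a direct sum over an Artin local ring splits uniquely into deformations of the summands. By (B1), the value of $\nu$ at (4) is therefore the product of its values at the summands.

Now evaluate both sides of the lemma at a point $D=\sum_{j=1}^\ell d_j[z_j]$, with the $z_j$ distinct and all $d_j>0$. Put

$$
Z(x)=1+\sum_{\alpha'}a_{\alpha'}Q^{\alpha'}x^{d(\alpha')},\qquad L(x)=\sum_{\alpha'}b_{\alpha'}Q^{\alpha'}x^{d(\alpha')}.
$$

Since $d(\cdot)$ is additive, $Z(x)=\exp L(x)$.

*Left side.* Direct sum maps $\bigsqcup\prod_jP^{z_j}_{\alpha_j}$ bijectively onto $h^{-1}(D)$. Here the union is over all decompositions $\alpha=\sum_j\alpha_j$ with $d(\alpha_j)=d_j$. By (5) and the multiplicativity of $\nu$, the value $(h_*\nu)(D)$ is the coefficient of $Q^\alpha x_1^{d_1}\cdots x_\ell^{d_\ell}$ in

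$$
Z(x_1)\cdots Z(x_\ell).
$$

*Right side.* A point of $\sigma_{\alpha_1,\dots,\alpha_k}^{-1}(D)$ is a map $u\colon\{1,\dots,k\}\to\{1,\dots,\ell\}$ such that $\sum_{u(i)=j}d(\alpha_i)=d_j$ for all $j$. So the value of the right side at $D$ is the coefficient of the same monomial in

$$
\sum_{k\ge0}\frac1{k!}\big(L(x_1)+\dots+L(x_\ell)\big)^k .
$$

The two series are equal because $Z=\exp L$. ∎

## 6. Proof of the theorem

Apply $\gamma$ to Lemma 4. By Lemma 1 and (2), every term with $k\ge2$ vanishes. Using Lemmas 1, 2 and 3, we obtain

$$
h_*[P_\alpha]^{\rm red}=-h_*\gamma(\nu)=-\gamma(h_*\nu)=-b_\alpha\,(\sigma_\alpha)_*[\mathbb C].
$$

Let $o=d[0]$ be the unique fixed point of $\operatorname{Sym}^d\mathbb C$. The map $h$ sends $P_\alpha^T$ to $o$, so by (1) the left side is $I_\alpha[o]$. In $A^T_*(\mathbb C)$ the class of the origin is $t\,[\mathbb C]$, so the right side is $-b_\alpha t^{-1}[o]$.

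Finally, $\operatorname{Sym}^d\mathbb C$ is a vector space with weights $1,\dots,d$. So $[o]=d!\,t^d\,[\operatorname{Sym}^d\mathbb C]$ is a basis of $A_*^T(\operatorname{Sym}^d\mathbb C)[t^{-1}]$ over $\mathbb Q[t^{\pm1}]$. Hence $I_\alpha=-b_\alpha/t$. ∎

## 7. Joyce–Song pairs

Maulik and Thomas also use the analogous formula for Joyce–Song pairs [MT, §7]. The same proof gives it.

Fix a reduced Hilbert polynomial $p$ of degree 2. A charge now means the Chern character of the pushdown to $S$ of a nonzero, compactly supported, Gieseker semistable sheaf $F$ on $X$ with reduced Hilbert polynomial $p$. Fix a charge $\alpha$. By boundedness it has finitely many summands, and we take $m$ sufficiently large for all of them.

A *Joyce–Song pair* is such a sheaf $F$ with a section $s\in H^0(F(mH))$ that factors through no proper subsheaf of $F$ with reduced Hilbert polynomial $p$. The moduli spaces of these pairs have the structures recalled in §2.3; see [TT] and [Th, §1.2]. Define $a_\alpha$, $b_\alpha$ and $I_\alpha$ from them as before.

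**Proposition.** *For Joyce–Song pairs we also have $I_\alpha=-b_\alpha/t$.*

*Proof.* Lemma 1 is general, and Lemma 2 uses only the structures of §2.3.

A subsheaf of a direct sum of sheaves with disjoint supports is a direct sum of subsheaves. So a direct sum of pairs with disjoint supports is a Joyce–Song pair with reduced Hilbert polynomial $p$ if and only if each summand is. This gives the decomposition (4) and its converse.

Take $d(\alpha)=\chi(F(mH))$, which is positive and additive on the charges involved. Let $h$ be given by the characteristic polynomial $f_m$ itself. The proof of properness in Lemma 3, the proof of Lemma 4 and the argument of §6 then apply without change. ∎

This is the identity that [MT] compare with the Joyce–Song formula to deduce the Tanaka–Thomas conjecture and the equality $\mathsf{VW}=\mathsf{vw}$ for K3 surfaces.

## References

[AMSS] P. Aluffi, L. Mihalcea, J. Schürmann and C. Su, *Shadows of characteristic cycles, Verma modules, and positivity of Chern–Schwartz–MacPherson classes of Schubert cells*, arXiv:1709.08697.

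[Be] K. Behrend, *Donaldson–Thomas type invariants via microlocal geometry*, Ann. of Math. 170 (2009), 1307–1338.

[DHKSV] B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann and E. Vasserot, *Hecke operators on symplectic surfaces and χ-independence*, arXiv:2607.01355.

[EG] D. Edidin and W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998), 595–634.

[Fu] W. Fulton, *Intersection theory*, 2nd edition, Springer, 1998.

[GP] T. Graber and R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999), 487–518.

[JT] Y. Jiang and H.-H. Tseng, *On multiple cover formula for local K3 gerbes*, arXiv:2201.09315.

[Ke] G. Kennedy, *MacPherson's Chern classes of singular algebraic varieties*, Comm. Algebra 18 (1990), 2821–2839.

[KL] Y.-H. Kiem and J. Li, *Localizing virtual cycles by cosections*, J. Amer. Math. Soc. 26 (2013), 1025–1050.

[KT] M. Kool and R. P. Thomas, *Reduced classes and curve counting on surfaces I: theory*, Algebr. Geom. 1 (2014), 334–383.

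[LW] J. Li and B. Wu, *Good degeneration of Quot-schemes and coherent systems*, Comm. Anal. Geom. 23 (2015), 841–921.

[Mac] R. MacPherson, *Chern classes for singular algebraic varieties*, Ann. of Math. 100 (1974), 423–432.

[MPT] D. Maulik, R. Pandharipande and R. P. Thomas, *Curves on K3 surfaces and modular forms*, J. Topol. 3 (2010), 937–996.

[MT] D. Maulik and R. P. Thomas, *Sheaf counting on local K3 surfaces*, Pure Appl. Math. Q. 14 (2018); arXiv:1806.02657.

[Ob] G. Oberdieck, *On reduced stable pair invariants*, Math. Z. 289 (2018), 323–353.

[Oh] T. Ohmoto, *Equivariant Chern classes of singular algebraic varieties with group actions*, Math. Proc. Cambridge Philos. Soc. 140 (2006), 115–134.

[Ok] A. Okounkov, *Lectures on K-theoretic computations in enumerative geometry*, arXiv:1512.07363.

[OS] G. Oberdieck and J. Shen, *Reduced Donaldson–Thomas invariants and the ring of dual numbers*, Proc. London Math. Soc. 118 (2019), 191–220.

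[PT] R. Pandharipande and R. P. Thomas, *Curve counting via stable pairs in the derived category*, Invent. Math. 178 (2009), 407–447.

[Sh] A. Sheshmani, *Surface sheaves on Calabi–Yau threefolds III. Behrend weights on singular sections and the period identity*, arXiv:2612.11202.

[Si] B. Siebert, *Virtual fundamental classes, global normal cones and Fulton's canonical classes*, in *Frobenius manifolds*, Vieweg, 2004, 341–358.

[Th] R. P. Thomas, *Refined sheaf counting on local K3 surfaces*, arXiv:2403.12741.

[TT] Y. Tanaka and R. P. Thomas, *Vafa–Witten invariants for projective surfaces II: semistable case*, Pure Appl. Math. Q. 13 (2017), 517–562.
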